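# A short proof of the Steklov asymptotics on dumbbell domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bucur, Henrot and Michetti determined the asymptotics of all Steklov eigenvalues and eigenfunctions of two domains joined by a thin tube. Their result has three regimes, which they treat separately. We give a short proof of all three, based on one compactness lemma and one limit problem valid in every dimension. The proof also upgrades their weak $H^1$ convergence of eigenfunctions to strong convergence.

## 1. The theorem

### Setting

We use the setting of [1]. Let $n\ge2$ and write points of $\mathbb R^n$ as $(t,y)\in\mathbb R\times\mathbb R^{n-1}$. Let $I=(t_1,t_2)=(-L/2,L/2)$, and let $\rho\in C(\bar I)\cap C^\infty(I)$ be positive on $\bar I$. Let $D_1,D_2$ be disjoint, bounded, connected, Lipschitz open sets such that, for some $\delta>0$,

$$
\begin{aligned}
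\overline{D_1}\cap\{t\ge t_1,\ |y|\le\delta\}&=\{t=t_1,\ |y|\le\delta\},\\
\overline{D_2}\cap\{t\le t_2,\ |y|\le\delta\}&=\{t=t_2,\ |y|\le\delta\}.
\end{aligned}
$$

Put $T_\varepsilon=\{t\in\bar I,\ |y|<\varepsilon\rho(t)\}$. For small $\varepsilon\in(0,1)$ the dumbbell is

$$\Omega_\varepsilon=D_1\cup T_\varepsilon\cup D_2 .$$

As in [1], where the Steklov problem is posed on Lipschitz domains, $\Omega_\varepsilon$ is understood to be Lipschitz. Set

$$Q_\varepsilon(u)=\int_{\Omega_\varepsilon}|\nabla u|^2,\qquad \langle u,w\rangle_\varepsilon=\int_{\partial\Omega_\varepsilon}uw .$$

The Steklov eigenvalues $0=\sigma_0^\varepsilon<\sigma_1^\varepsilon\le\cdots$ and eigenfunctions $u_k^\varepsilon$ satisfy

$$\int_{\Omega_\varepsilon}\nabla u_k^\varepsilon\cdot\nabla w=\sigma_k^\varepsilon\langle u_k^\varepsilon,w\rangle_\varepsilon\quad\text{for all }w\in H^1(\Omega_\varepsilon),\qquad \langle u_j^\varepsilon,u_k^\varepsilon\rangle_\varepsilon=\delta_{jk}.$$

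Let $P_i$ be the area of $\partial D_i$, let $\omega$ be the volume of the unit ball of $\mathbb R^{n-1}$, and let $\Phi_\varepsilon(t,y)=(t,\varepsilon y)$. A function of $t$ is also regarded as a function on $T_1$.

**Theorem.** *The following hold as $\varepsilon\to0$, for a suitable choice of the signs of the $u_k^\varepsilon$.*

**(A)** *Let $n=2$. Let $0=\mu_0<\mu_1<\cdots$ be the eigenvalues of*

$$-(\rho V')'=\mu V,\qquad (\rho V')(t_1)=-\tfrac\mu2P_1V(t_1),\qquad (\rho V')(t_2)=\tfrac\mu2P_2V(t_2),\tag{1}$$

*with eigenfunctions $V_k$ normalized by $2\int_IV_k^2+\sum_iP_iV_k(t_i)^2=1$. Then for every $k\ge0$,*

$$\sigma_k^\varepsilon=\mu_k\varepsilon+o(\varepsilon),\qquad u_k^\varepsilon\circ\Phi_\varepsilon\to V_k\ \text{ strongly in }H^1(T_1).$$

**(B)** *Let $n\ge3$. Let $0<\alpha_1<\alpha_2<\cdots$ be the eigenvalues of*

$$-(\rho^{n-1}W')'=\alpha\,(n-1)\rho^{n-2}W,\qquad W(t_1)=W(t_2)=0,\tag{2}$$

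*with eigenfunctions $W_j$ normalized by $(n-1)\omega\int_I\rho^{n-2}W_j^2=1$. Then for every $k\ge2$,*

$$\sigma_k^\varepsilon=\alpha_{k-1}\varepsilon+o(\varepsilon),\qquad \varepsilon^{\frac{n-2}2}u_k^\varepsilon\circ\Phi_\varepsilon\to W_{k-1}\ \text{ strongly in }H^1(T_1).$$

**(C)** *Let $n\ge3$. There is exactly one $\sigma>0$ for which*

$$(\rho^{n-1}h')'=0,\qquad \omega(\rho^{n-1}h')(t_1)=-\sigma P_1h(t_1),\qquad \omega(\rho^{n-1}h')(t_2)=\sigma P_2h(t_2)\tag{3}$$

*has a nonzero solution, namely*

$$\sigma_*=\omega\Big(\frac1{P_1}+\frac1{P_2}\Big)\Big(\int_I\rho^{1-n}\Big)^{-1}.$$

*Normalize this solution by $\sum_iP_ih(t_i)^2=1$. Then*

$$\sigma_1^\varepsilon=\sigma_*\varepsilon^{n-1}+o(\varepsilon^{n-1}),\qquad u_1^\varepsilon\circ\Phi_\varepsilon\to h\ \text{ strongly in }H^1(T_1).$$

### Previous work

With weak convergence in $H^1(T_1)$, parts (A), (B) and (C) are Theorems 1.1, 1.2 and 1.3 of Bucur, Henrot and Michetti [1]. We use the numbering of the arXiv version. Two conventions in their Theorem 1.2 need comment.

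- They write (2) as $-w_{n-1}(\rho^{n-1}W')'=\alpha\,w_{n-2}\rho^{n-2}W$, where $w_{n-1}=\omega$. The constant $w_{n-2}$ comes from integrating over the unit sphere of $\mathbb R^{n-1}$, so it must be read as the area $(n-1)\omega$ of that sphere.
- Although the statement says "counting from zero", $\alpha_1$ is the lowest Dirichlet eigenvalue, as in their Lemmas 3.7 and 3.8.

The proof in [1] is the only proof of the full theorem that I know. It has sixteen lemmas, and it uses the Bossel–Daners inequality, the asymptotics of Robin eigenvalues of small balls, and interior estimates for harmonic functions.

Related geometries were treated by Nazarov [6] (a junction of two rectangles), Henrot and Michetti [4] (thin planar domains), and Derbissaly and Lamberti [2] (a biharmonic Steklov problem on a thin tube with clamped ends).

### What is new

The contribution is the proof, which makes three simplifications.

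1. **One limit problem.** We keep the limiting values on $D_1$ and $D_2$ as unknowns alongside the function on the tube. Then (A) and (B) become a single statement. For $n\ge3$, the Dirichlet condition, the shift of index, and the location of the boundary mass of each eigenfunction are read off from the limit problem. This removes the contradiction arguments and the $\varepsilon$-dependent Sturm–Liouville problem of [1, §3].
2. **A one-line junction estimate.** Formula (7) below gives both the $L^2$ bound in the tube and the matching at its ends. It holds for arbitrary $H^1$ functions with the right energy bound, and it replaces all three auxiliary results just listed.
3. **Part (C) is a corollary.** It follows from the Cauchy–Schwarz inequality and a second use of the same compactness lemma.

Strong convergence comes at no extra cost. We also do not need $\rho'$ to be bounded, which is used in the proof of [1, Lemma 2.3].

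Several ideas are borrowed. Rescaling the tube and prolonging it into the $D_i$ is done in [1]. Limit spaces with one extra coordinate for each heavy vertex appear in the work of Kuchment and Zeng [5] and Exner and Post [3] on Laplacians on graph-like spaces. Pairing compactness with recovery sequences is the usual scheme of $\Gamma$- and Mosco convergence. No result from these sources is used.

We use only the spectral theorem for compact forms, with its variational principles, and the following textbook facts about a fixed bounded connected Lipschitz domain $U$.

- The embedding $H^1(U)\to L^2(U)$ and the trace $H^1(U)\to L^2(\partial U)$ are compact.
- Poincaré's inequality $\|u-m\|_{H^1(U)}\le C\|\nabla u\|_{L^2(U)}$ holds, where $m$ is the mean of $u$ over a fixed nonempty open subset of $U$.

## 2. The limit problem

Put

$$\kappa_\varepsilon=\varepsilon^{\frac{n-2}2},\qquad \kappa=\lim_{\varepsilon\to0}\kappa_\varepsilon=\begin{cases}1,&n=2,\\0,&n\ge3.\end{cases}$$

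On the space

$$X=\{F=(f,c_1,c_2)\in H^1(I)\times\mathbb R^2:\ f(t_i)=\kappa c_i,\ i=1,2\}$$

consider the quadratic forms

$$a(F)=a(f)=\omega\int_I\rho^{n-1}f'^2,\qquad b(F)=(n-1)\omega\int_I\rho^{n-2}f^2+P_1c_1^2+P_2c_2^2 .$$

We use the same letters for the associated bilinear forms. The form $a+b$ defines an equivalent Hilbert norm on $X$, and $b$ is compact and positive definite. Hence the problem

$$a(F,G)=\lambda\,b(F,G)\qquad\text{for all }G\in X\tag{4}$$

has eigenvalues $0\le\lambda_0\le\lambda_1\le\cdots\to\infty$ and a complete $b$-orthonormal system of eigenvectors $F_k$. We now identify them.

Note first that the eigenvalues of (1) and (2) are simple. Each equation is a linear first-order system for $(f,\rho^{n-1}f')$ with coefficients continuous on $\bar I$, and the condition at $t_1$ leaves a one-dimensional space of initial data.

**The case $n=2$.** Here $c_i=f(t_i)$ and $\omega=2$, so (4) is the weak form of (1). Thus

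$$\lambda_k=\mu_k,\qquad F_k=(V_k,V_k(t_1),V_k(t_2)).$$

**The case $n\ge3$.** Here $X=H_0^1(I)\oplus\mathbb R^2$, and the sum is orthogonal for both forms. On $H^1_0(I)$, problem (4) is the weak form of (2). On $\mathbb R^2$ the form $a$ vanishes. Thus

$$\lambda_0=\lambda_1=0,\qquad \lambda_k=\alpha_{k-1},\quad F_k=(W_{k-1},0,0)\quad(k\ge2).$$

To choose $F_0$ and $F_1$, we solve (3). The equation says that $\phi=\omega\rho^{n-1}h'$ is constant, so

$$h(t_2)-h(t_1)=\frac\phi\omega\int_I\rho^{1-n}.$$

For $\sigma>0$, the boundary conditions say that $h(t_1)=-\phi/(\sigma P_1)$ and $h(t_2)=\phi/(\sigma P_2)$. So a nonzero solution exists exactly when $\sigma=\sigma_*$. It is unique up to a factor and satisfies $\sum_iP_ih(t_i)=0$. With $h$ normalized as in (C), we may therefore take

$$F_0=(P_1+P_2)^{-1/2}(0,1,1),\qquad F_1=(0,h(t_1),h(t_2)).$$

For $f\in H^1(I)$ we have $a(h,f)=\phi\,(f(t_2)-f(t_1))=\sigma_*\sum_iP_ih(t_i)f(t_i)$. Consequently

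$$a(h)=\sigma_*,\qquad a(f)=\sigma_*+a(f-h)\quad\text{whenever }f-h\in H_0^1(I).\tag{5}$$

## 3. Two lemmas

Fix $r>\max\rho$ and a small $\xi>0$, and attach two cylinders to $T_1$:

$$Z_1=(t_1-\xi,t_1)\times\{|y|<r\},\qquad Z_2=(t_2,t_2+\xi)\times\{|y|<r\},\qquad E=Z_1\cup T_1\cup Z_2 .$$

Near $(t_i,0)$, the boundary $\partial D_i$ is a graph containing a flat disc, so $D_i$ coincides there with a half-space. We can therefore choose $\xi$ so that $\Phi_\varepsilon(Z_i)\subset D_i$ for all small $\varepsilon$.

The set $E$ is a connected Lipschitz domain that does not depend on $\varepsilon$. Indeed, near the wall $\Gamma=\{t\in\bar I,\ |y|=\rho(t)\}$ it coincides with the linear image $\Phi_\varepsilon^{-1}(\Omega_\varepsilon)$, and elsewhere its boundary is that of a cylinder.

For $f\in H^1(I)$, let $\hat f$ be the function equal to $f(t)$ on the tube and to $f(t_i)$ on the $i$-th end. We use this notation both on $\Omega_\varepsilon$, with ends $D_i$, and on $E$, with ends $Z_i$. In both cases $\hat f$ is in $H^1$, and

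$$Q_\varepsilon(\hat f)=\varepsilon^{n-1}a(f),\qquad \int_E|\nabla\hat f|^2=a(f).$$

In the two lemmas, $\varepsilon$ runs through a sequence tending to $0$.

**Lemma 1.** *Let $w_\varepsilon\in H^1(\Omega_\varepsilon)$. Suppose that $q_\varepsilon=\varepsilon^{1-n}Q_\varepsilon(w_\varepsilon)$ is bounded and that the mean $m_{i,\varepsilon}$ of $w_\varepsilon$ over $D_i$ converges to $m_i$, for $i=1,2$. Then there is $f\in H^1(I)$ such that, along a subsequence,*

$$w_\varepsilon\circ\Phi_\varepsilon\rightharpoonup\hat f\ \text{ in }H^1(E),\qquad f(t_i)=m_i,\qquad a(f)\le\liminf q_\varepsilon .$$

*If $q_\varepsilon\to a(f)$, the convergence in $H^1(E)$ is strong.*

*Proof.* Let $v_\varepsilon=w_\varepsilon\circ\Phi_\varepsilon$. A change of variables gives

$$\int_E\Big((\partial_tv_\varepsilon)^2+\varepsilon^{-2}|\nabla_yv_\varepsilon|^2\Big)\le q_\varepsilon.\tag{6}$$

By Poincaré's inequality, $z_\varepsilon=\varepsilon^{(1-n)/2}(w_\varepsilon-m_{i,\varepsilon})$ is bounded in $H^1(D_i)$. So it converges in $L^2(D_i)$ along a subsequence. The volume of $\Phi_\varepsilon(Z_i)$ tends to zero, and hence

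$$\int_{Z_i}(v_\varepsilon-m_{i,\varepsilon})^2=\int_{\Phi_\varepsilon(Z_i)}z_\varepsilon^2\longrightarrow0.\tag{7}$$

By (6), (7) and Poincaré's inequality on $E$, the sequence $v_\varepsilon$ is bounded in $H^1(E)$. Pass to a subsequence with weak limit $v$.

By (6), $\nabla_yv=0$. The cross-sections of $E$ are balls, so $v=f(t)$ for some function $f$. Since $E$ contains $(t_1-\xi,t_2+\xi)\times\{|y|<\min\rho\}$, the function $f$ lies in $H^1(t_1-\xi,t_2+\xi)$ and is therefore continuous. By (7), $v=m_i$ on $Z_i$. Thus $f(t_i)=m_i$ and $v=\hat f$.

Weak lower semicontinuity and (6) give $a(f)\le\liminf q_\varepsilon$. If $q_\varepsilon\to a(f)$, they give $\|\nabla v_\varepsilon\|_{L^2(E)}\to\|\nabla\hat f\|_{L^2(E)}$, so the convergence is strong. ∎

Say that a sequence $u_\varepsilon\in H^1(\Omega_\varepsilon)$ has *profile* $F=(f,c_1,c_2)\in X$ if

$$u_\varepsilon\to c_i\ \text{ in }H^1(D_i)\quad(i=1,2),\qquad \kappa_\varepsilon\,u_\varepsilon\circ\Phi_\varepsilon\rightharpoonup\hat f\ \text{ in }H^1(E).$$

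Call the profile *strong* if the last convergence is strong. The profile depends linearly on the sequence.

**Lemma 2.**

(i) *If $u_\varepsilon$ and $w_\varepsilon$ have profiles $F$ and $G$, then $\langle u_\varepsilon,w_\varepsilon\rangle_\varepsilon\to b(F,G)$.*

(ii) *If $\langle u_\varepsilon,u_\varepsilon\rangle_\varepsilon=1$ and $Q_\varepsilon(u_\varepsilon)=O(\varepsilon)$, then a subsequence has a profile $F$ with $a(F)\le\liminf Q_\varepsilon(u_\varepsilon)/\varepsilon$. The profile is strong if $Q_\varepsilon(u_\varepsilon)/\varepsilon\to a(F)$.*

(iii) *There are linear maps $R_\varepsilon:X\to H^1(\Omega_\varepsilon)$ such that, for every $F\in X$, the sequence $R_\varepsilon F$ has profile $F$ and $Q_\varepsilon(R_\varepsilon F)/\varepsilon\to a(F)$.*

*Proof.* (i) By polarization we may take $w_\varepsilon=u_\varepsilon$. The wall $\Phi_\varepsilon(\Gamma)$ has area element $(\varepsilon\rho)^{n-2}\sqrt{1+\varepsilon^2\rho'^2}\,dt\,d\theta$. Here $d\theta$ is the surface measure on the unit sphere of $\mathbb R^{n-1}$ (counting measure if $n=2$), of total mass $(n-1)\omega$. So, with $v_\varepsilon=\kappa_\varepsilon u_\varepsilon\circ\Phi_\varepsilon$,

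$$\langle u_\varepsilon,u_\varepsilon\rangle_\varepsilon=\sum_i\int_{\partial D_i\setminus T_\varepsilon}u_\varepsilon^2+\int_\Gamma J_\varepsilon v_\varepsilon^2,\qquad J_\varepsilon=\Big(\frac{1+\varepsilon^2\rho'^2}{1+\rho'^2}\Big)^{1/2}\le1 .$$

By compactness of the traces, $u_\varepsilon\to c_i$ in $L^2(\partial D_i)$ and $v_\varepsilon\to\hat f$ in $L^2(\Gamma)$. The area of $\partial D_i\cap T_\varepsilon$ tends to $0$, and $J_\varepsilon\to J_0$ pointwise. By dominated convergence, the right side tends to $\sum_iP_ic_i^2+\int_\Gamma J_0\hat f^2=b(F)$.

(ii) Let $c_{i,\varepsilon}$ be the mean of $u_\varepsilon$ over $D_i$. By Poincaré's inequality, $u_\varepsilon-c_{i,\varepsilon}\to0$ in $H^1(D_i)$, hence also in $L^2(\partial D_i)$. Since $\int_{\partial D_i\setminus T_\varepsilon}u_\varepsilon^2\le1$, the numbers $c_{i,\varepsilon}$ are bounded, and $c_{i,\varepsilon}\to c_i$ along a subsequence. Now apply Lemma 1 to $w_\varepsilon=\kappa_\varepsilon u_\varepsilon$, for which $q_\varepsilon=Q_\varepsilon(u_\varepsilon)/\varepsilon$ and $m_i=\kappa c_i$.

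(iii) Let $\ell$ be the affine function with $\ell(t_i)=c_i$, and put

$$f_\varepsilon=f+(\kappa_\varepsilon-\kappa)\ell,\qquad R_\varepsilon F=\kappa_\varepsilon^{-1}\hat f_\varepsilon .$$

Then $R_\varepsilon F=c_i$ on $D_i$ and $f_\varepsilon\to f$ in $H^1(I)$, so $R_\varepsilon F$ has profile $F$. Also $Q_\varepsilon(R_\varepsilon F)/\varepsilon=a(f_\varepsilon)\to a(f)$. ∎

## 4. Proof of the theorem

### Parts (A) and (B)

By Section 2, both parts are contained in the following statement.

**Proposition 3.** *Let $n\ge2$, and choose the signs so that $\langle u_k^\varepsilon,R_\varepsilon F_k\rangle_\varepsilon\ge0$ for all $k$. Then, for every $k\ge0$, we have $\sigma_k^\varepsilon/\varepsilon\to\lambda_k$, and $u_k^\varepsilon$ has strong profile $F_k$.*

*Proof.* Consider the functions $R_\varepsilon F_0,\dots,R_\varepsilon F_k$. By Lemma 2(i), (iii) and polarization, their Gram matrix for $\langle\cdot,\cdot\rangle_\varepsilon$ tends to the identity, and their Gram matrix for $Q_\varepsilon/\varepsilon$ tends to $\operatorname{diag}(\lambda_0,\dots,\lambda_k)$. The min–max principle on their span gives

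$$\limsup\sigma_k^\varepsilon/\varepsilon\le\lambda_k\qquad\text{for every }k.$$

Now fix $k$ and any sequence $\varepsilon\to0$. It suffices to prove the assertions along a subsequence. Since $Q_\varepsilon(u_j^\varepsilon)=\sigma_j^\varepsilon=O(\varepsilon)$, Lemma 2(ii) gives a subsequence along which $u_0^\varepsilon,\dots,u_k^\varepsilon$ have profiles $G_0,\dots,G_k$, with

$$a(G_j)\le\liminf\sigma_j^\varepsilon/\varepsilon\le\limsup\sigma_j^\varepsilon/\varepsilon\le\lambda_j.\tag{8}$$

By Lemma 2(i), the $G_j$ are $b$-orthonormal.

We show by induction on $j\geq 0$ that $G_j$ is an eigenvector of (4) for $\lambda_j$. Suppose this holds for all smaller indices. By Rayleigh's principle, $\lambda_j$ is the minimum of $a$ over the $b$-unit vectors that are $b$-orthogonal to $G_0,\dots,G_{j-1}$, and every minimizer is an eigenvector for $\lambda_j$. By (8), $G_j$ is a minimizer. This completes the induction.

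Equality therefore holds throughout (8). So $\sigma_j^\varepsilon/\varepsilon\to\lambda_j=a(G_j)$, and the profiles are strong by Lemma 2(ii).

If $\lambda_j$ is simple, then $G_j=\pm F_j$. The only multiple eigenvalue is $\lambda_0=\lambda_1$ for $n\ge3$. In that case $G_0=\pm F_0$ because $u_0^\varepsilon$ is constant, and then $G_1=\pm F_1$ by orthogonality. Finally, our choice of signs and Lemma 2(i) give $b(G_j,F_j)\ge0$. Hence $G_j=F_j$. ∎

### Part (C)

Let $n\ge3$. Problem (3) was solved in Section 2.

By Proposition 3, $u_1^\varepsilon$ has profile $F_1=(0,h(t_1),h(t_2))$. So does $\hat h$, because $\kappa_\varepsilon\to0$. Hence $\langle u_1^\varepsilon,\hat h\rangle_\varepsilon\to1$ by Lemma 2(i). Testing the Steklov equation with $\hat h$, and using Cauchy–Schwarz and (5), we get

$$\sigma_1^\varepsilon\,\langle u_1^\varepsilon,\hat h\rangle_\varepsilon=\int_{\Omega_\varepsilon}\nabla u_1^\varepsilon\cdot\nabla\hat h\le(\sigma_1^\varepsilon)^{1/2}(\varepsilon^{n-1}\sigma_*)^{1/2}.$$

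Thus $\limsup\sigma_1^\varepsilon/\varepsilon^{n-1}\le\sigma_*$.

Lemma 1 now applies to $w_\varepsilon=u_1^\varepsilon$ itself, with $q_\varepsilon=\sigma_1^\varepsilon/\varepsilon^{n-1}$ and $m_i=h(t_i)$. So every sequence $\varepsilon\to0$ has a subsequence along which $u_1^\varepsilon\circ\Phi_\varepsilon\rightharpoonup\hat f$ in $H^1(E)$, where $f-h\in H^1_0(I)$. By (5),

$$\sigma_*+a(f-h)=a(f)\le\liminf q_\varepsilon\le\limsup q_\varepsilon\le\sigma_* .$$

Hence $f=h$ and $q_\varepsilon\to\sigma_*=a(f)$, and the convergence is strong by Lemma 1. The limits do not depend on the sequence, so (C) follows. ∎
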